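# The chain rule alone characterizes relative entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all nonnegative, isomorphism-invariant functions of two comparable states that satisfy the ordinary chain rule for a bipartite system. On every von Neumann factor, of any type, such a function is a fixed multiple of Araki's relative entropy. On general von Neumann algebras there is exactly one further parameter, carried by the centre. We assume no data-processing inequality, continuity, measurability or convexity. The same functions are exactly the invariant additive losses for which the mean state is a Bayes estimate. As a consequence, the Baez–Fritz theorem holds for all von Neumann algebras, and its convex linearity axiom is redundant even for finite sets.

## 1. Introduction

All states are normal. We write $S(\rho\|\sigma)$ for Araki's relative entropy. It is $\operatorname{Tr}\rho(\log\rho-\log\sigma)$ on matrices and the Kullback–Leibler divergence on commutative algebras.

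### Previous results

*Classical systems.* Baez and Fritz [BF] proved that, on finite sets, the multiples of $S$ are the only lower semicontinuous, convex linear functors that vanish on optimal hypotheses. Gagné and Panangaden [GP] extended this to standard Borel spaces. Leinster [Le] gave a short characterization by symmetry, vanishing, measurability and a weighted chain rule that includes convex linearity. Mu, Pomatto, Strack and Tamuz [MPST] classified the additive divergences satisfying data processing. Harremoës [Har] characterized $S$ among Bregman divergences by sufficiency.

*Matrix algebras.* The model for [BF] was Petz's characterization by conditional expectations [Pe], in whose proof Baez and Fritz found a gap. Parzygnat [Pa] formulated the quantum version of their theorem and left it open. The characterizations of Matsumoto [Ma], Wilming–Gallego–Eisert [WGE] and Gour [Go] assume data processing, or a stronger monotonicity, together with some continuity.

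*Von Neumann algebras.* The strongest result I know is Longo's [Lo]. He characterizes $S$ on all von Neumann algebras by monotonicity under all normal unital completely positive maps and separate lower semicontinuity, together with either additivity and superadditivity, or the conditional-expectation identity (CE) below.

### New results

States $\rho,\sigma$ are **comparable** if $C^{-1}\sigma\le\rho\le C\sigma$ for some $C$. In finite dimensions this means that their supports are equal. A **divergence** assigns a number $F(\rho\|\sigma)\in[0,\infty)$ to each comparable pair on each von Neumann algebra, and is invariant under $*$-isomorphisms. Let $S_Z(\rho\|\sigma)$ be the relative entropy of the restrictions to the centre.

**Theorem A.** *For a divergence $F$ the following are equivalent.*

**(i) Chain rule.** *If a state $\rho$ on $M_1\otimes M_2$, with first marginal $\rho_1$, is comparable with $\sigma_1\otimes\sigma_2$, then*
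$$F(\rho\|\sigma_1\otimes\sigma_2)=F(\rho_1\|\sigma_1)+F(\rho\|\rho_1\otimes\sigma_2).$$

**(ii) Bayesian axioms.** *We have $F(\sigma\|\sigma)=0$ and $F(\rho_1\otimes\rho_2\|\sigma_1\otimes\sigma_2)=F(\rho_1\|\sigma_1)+F(\rho_2\|\sigma_2)$. Moreover the mean minimizes expected loss: for mutually comparable $\omega_1,\dots,\omega_n,\beta$ and probabilities $p_i$,*
$$\sum p_iF(\omega_i\|\beta)\ \ge\ \sum p_iF(\omega_i\|\bar\omega),\qquad \bar\omega=\sum p_i\omega_i. \tag{M}$$

**(iii)** *$F=c\,(S-S_Z)+c'S_Z$ for constants $c,c'\ge0$ independent of the algebra.*

Thus $F=cS$ on every factor. We get $F=cS$ on all algebras as soon as $F$ gives the same value to one pair of distinct faithful states on $\mathbb C^2$ and to the corresponding diagonal pair on the $2\times2$ matrices $\mathbb M_2$.

**Supplement.** *Condition (ii) still forces $F$ to be a multiple of $S$ if $F$ is defined only on one of these classes: the algebras $\mathbb C^n$; the algebras $\mathbb M_n$; commutative von Neumann algebras; factors; injective factors. For the first three classes, so does (i). One may also restrict throughout to faithful states, or to separable preduals.*

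This gives a characterization within the single algebra $\mathcal R$, the injective III$_1$ factor with separable predual. Under standard hypotheses, $\mathcal R$ is the local factor of quantum field theory [BDF].

**Corollary.** *Let $F$ be an automorphism-invariant, $[0,\infty)$-valued function of comparable pairs on $\mathcal R$. If $F$ satisfies (ii), with $\mathcal R\otimes\mathcal R$ identified with $\mathcal R$, then $F=cS$.*

Beyond comparable pairs some further hypothesis is necessary. Indeed, the function equal to $S$ on comparable pairs and to $\infty$ elsewhere satisfies the chain rule (compare [BF, §5]). We use $0\cdot\infty=0$, and semicontinuity refers to the predual norm.

**Theorem B.** *Let $F$ be an invariant $[0,\infty]$-valued function of all pairs of states, satisfying (i) or (ii) for all states. Suppose it is finite on comparable pairs, and that $c=c'$.*

1. *$F\ge cS$ everywhere.*
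2. *If $F$ is lower semicontinuous in each variable separately, then $F=cS$.*
3. *If (i) holds and $F$ is finite wherever $S$ is, then $F=cS$ on those pairs, hence everywhere if $c>0$.*

*On factors, parts 1 and 2 hold without assuming $c=c'$.*

Finally, let $\iota:N\to M$ be a normal unital $*$-homomorphism, and let $E:M\to N$ be normal, unital and completely positive with $E\iota=\mathrm{id}$. The conditional-expectation identity is
$$F(\rho\|\omega E)=F(\rho\iota\|\omega)+F(\rho\|\rho\iota E). \tag{CE}$$

**Theorem C.** *Consider the class of algebras $\mathbb C^n$, or of finite-dimensional C\*-algebras, or of all von Neumann algebras. A $[0,\infty]$-valued function $F$ of all pairs of states in that class vanishes on the diagonal, satisfies (CE) and is separately lower semicontinuous if and only if $F=cS$ with $c\in[0,\infty]$.*

As Section 8 explains, (CE) is functoriality in the sense of [BF]. The first case of Theorem C therefore removes convex linearity from the Baez–Fritz theorem. The second answers Parzygnat's question. The third removes monotonicity from Longo's conditional-expectation characterization. We make no claim to subsume the characterizations by superadditivity, whose hypotheses are different.

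### Background used

We use basic Tomita–Takesaki theory and these properties of $S$ [OP, Ch. 5].

- $S$ is jointly convex and jointly lower semicontinuous, and it decreases under restriction.
- $S(\rho\|\sigma)=\infty$ unless the supports satisfy $s(\rho)\le s(\sigma)$. Compression to a corner containing both supports does not change $S$.
- $\|\rho-\sigma\|^2\le2S(\rho\|\sigma)$, and $S(\rho\|\sigma)\le\log C$ if $\rho\le C\sigma$.
- $S$ satisfies (CE) when $\omega E$ is faithful [OP, Theorem 5.15].

Faithfulness can be dropped in the last item. Regard $N$ as a subalgebra of $M$, and let $f\in N'\cap M$ be the support of $E$. Put $e=s(\omega)$ and $e'=s(\rho\iota)$. Then $s(\omega E)=ef$ and $s(\rho\iota E)=e'f$. If $s(\rho)\not\le ef$, then $e'\not\le e$ or $s(\rho)\not\le e'f$, so both sides of (CE) are infinite. Otherwise, compress to $eNe\cong eNef\subset efMef$, where $\omega E$ is faithful.

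The chain rule is the case $E=\mathrm{id}\otimes\sigma_2$ of (CE). Since $Z(M_1\otimes M_2)=Z(M_1)\otimes Z(M_2)$, it also holds for $S_Z$. As $0\le S_Z\le S$, this proves (iii)$\Rightarrow$(i).

## 2. Linearization

Let $[\sigma]$ be the convex set of states comparable with $\sigma$. Let $V_\sigma$ be the real space of hermitian functionals $y$ with $-C\sigma\le y\le C\sigma$ for some $C$. Inner products are linear in the second variable. In the GNS representation of $\sigma$, with cyclic vector $\xi$, each $y\in V_\sigma$ has the form $y(x)=\langle b\xi,x\xi\rangle$ for a unique self-adjoint $b$ in the commutant. Put
$$\|y\|_{\infty,\sigma}=\|b\|,\qquad \|y\|_{2,\sigma}=\|b\xi\|=\sup\{|y(x)|:\sigma(x^*x)\le1\}.$$
The first norm is the least admissible $C$, and $\|y\|\le\|y\|_{2,\sigma}\le\|y\|_{\infty,\sigma}$. If $\sigma\le C\rho$, then
$$\|y\|_{\infty,\rho}\le C\|y\|_{\infty,\sigma},\qquad \|y\|_{2,\rho}^2\le C\|y\|_{2,\sigma}^2. \tag{1}$$
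The space $V_\sigma$ depends only on $[\sigma]$. The set $[\sigma]$ is $\|\cdot\|_\infty$-open in the hyperplane $y(1)=1$.

**Lemma 1.** *Let $F$ be a divergence satisfying (i). Then $F(\sigma\|\sigma)=0$, $F$ is additive, and Donald's identity [Do] holds for rational probabilities $p_i$:*
$$\sum p_iF(\omega_i\|\beta)=F(\bar\omega\|\beta)+\sum p_iF(\omega_i\|\bar\omega). \tag{2}$$
*The same holds for all states if $F$ is invariant and $[0,\infty]$-valued, vanishes on the diagonal, and satisfies (i) for all states.*

*Proof.* Taking $\sigma_1=\rho_1$ in (i) shows that a divergence vanishes on the diagonal. The rest of the proof uses no subtraction. Applying (i) to each factor in turn gives, for $\Omega$ with marginals $\Omega_i$,
$$F(\Omega\|\otimes_i\sigma_i)=\sum_iF(\Omega_i\|\sigma_i)+F(\Omega\|\otimes_i\Omega_i). \tag{3}$$
In particular $F$ is additive.

Let $\Theta$ be the automorphism of $M^{\otimes n}\otimes\mathbb C^n$ that, on the $k$-th summand, shifts the tensor factors cyclically by $k$. For a faithful distribution $q$, it fixes $\beta^{\otimes n}\otimes q$. The state $\Omega=(\omega_1\otimes\dots\otimes\omega_n\otimes q)\circ\Theta$ has marginals $\bar\omega_i=\sum_kq_k\omega_{i+k}$ and $q$. By invariance and (3),
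$$\sum_iF(\omega_i\|\beta)=\sum_iF(\bar\omega_i\|\beta)+R, \tag{4}$$
where $R\ge0$ does not depend on $\beta$. If $q$ is uniform, every $\bar\omega_i$ equals the average $\bar\omega$, and taking $\beta=\bar\omega$ gives $R=\sum_iF(\omega_i\|\bar\omega)$. This is (2) for equal weights. Repeating states gives rational weights. ∎

**Lemma 2.** *If a divergence satisfies (i) or (ii), then for $\rho\in[\sigma]$ the function*
$$L_{\rho,\sigma}(\omega)=F(\omega\|\sigma)-F(\omega\|\rho)$$
*is affine on $[\sigma]$.*

Under (ii), this is a form of the known relation between mean-optimal losses and Bregman divergences [BGW]. We include a proof that needs no regularity.

*Proof.* Fix a segment $\omega_\lambda=(1-\lambda)\omega_0+\lambda\omega_1$ in $[\sigma]$.

Assume (i). By (2), $L_{\rho,\sigma}$ preserves midpoints. By (4) with $q=(1-\lambda,\lambda)$, we have $0\le F(\omega_\lambda\|\beta)\le F(\omega_0\|\beta)+F(\omega_1\|\beta)$. So $L_{\rho,\sigma}$ is bounded on the segment. A bounded midpoint-affine function on a segment is affine.

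Assume (ii). Extend $F$ linearly in its first slot to finitely supported signed measures on $[\sigma]$. Put $\mu=(1-\lambda)\delta_{\omega_0}+\lambda\delta_{\omega_1}-\delta_{\omega_\lambda}$. Since $[\sigma]$ is open, for small $\varepsilon>0$ there are probability measures $\nu_0,\nu_1\ge\varepsilon|\mu|$ with means $\sigma,\rho$: add one suitable atom to $\varepsilon|\mu|$. Set
$$\nu_t=(1-t)\nu_0+t\nu_1,\quad \tau_t=(1-t)\sigma+t\rho,\quad g(t)=F(\mu\|\tau_t),\quad d(t)=F(\nu_1-\nu_0\|\tau_t).$$
Both $\nu_t\pm\varepsilon\mu$ are probability measures with mean $\tau_t$. So (M) gives
$$F(\nu_t\|\tau_s)-F(\nu_t\|\tau_t)\ge\varepsilon|g(s)-g(t)|.$$
Exchange $s$ and $t$ and add, to get $(t-s)(d(s)-d(t))\ge2\varepsilon|g(s)-g(t)|$. Summing over $s=j/n$, $t=(j+1)/n$ gives $2\varepsilon|g(0)-g(1)|\le(d(0)-d(1))/n$. Hence $g(0)=g(1)$, which is the claim. ∎

Affinity gives (2) for all real weights, so (i)$\Rightarrow$(ii). **Through Section 6, assume (ii).** We must prove (iii).

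Extend $L_{\rho,\sigma}$ linearly to $V_\sigma$. The definition gives
$$L_{\rho,\sigma}(\rho)=F(\rho\|\sigma),\qquad L_{\rho,\sigma}(\sigma)=-F(\sigma\|\rho),\qquad L_{\rho,\sigma}+L_{\sigma,\tau}=L_{\rho,\tau}. \tag{5}$$
An automorphism fixing $\rho$ and $\sigma$ also fixes $L_{\rho,\sigma}$. For $y$ in the algebraic tensor product of the $V_{\sigma_i}$, with marginals $y_i$, we have
$$L_{\otimes\rho_i,\otimes\sigma_i}(y)=\sum_iL_{\rho_i,\sigma_i}(y_i). \tag{6}$$
Indeed, additivity gives this on product states, which span that space. For two factors, one of them finite-dimensional, the algebraic tensor product is all of $V_{\sigma_1\otimes\sigma_2}$. Finally, with $\omega_t=\sigma+t(\rho-\sigma)$,
$$F(\rho\|\sigma)=\int_0^1L_{\omega_t,\sigma}(\rho-\sigma)\,dt. \tag{7}$$
To see this, call the integrand $m(t)$. Since $F\ge0$, we have $F(\omega_s\|\sigma)\ge F(\omega_t\|\sigma)+(s-t)m(t)$ for all $s,t$. So $m$ is nondecreasing, and $F(\rho\|\sigma)$ lies between its lower and upper Riemann sums.

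## 3. Finite dimensions

Let $q_t$, for $t>0$, be the state with density $\operatorname{diag}(t,1)/(1+t)$ on $\mathbb M_2$ or $\mathbb C^2$. We use it as a thermometer, following an idea from the theory of complete passivity [PW, Len].

**Lemma 3.** *There are $c,c'\ge0$ such that $F=cS$ on every $\mathbb M_n$ and $F=c'S$ on every $\mathbb C^n$.*

*Proof.* We treat matrices; the commutative proof is the same. Diagonalize the density $D_\rho$ of $\rho$. Let its nonzero eigenvalues be $r_i$, and let $\tau$ be the uniform state on its support. Write $L_{\rho,\tau}(y)=y(H)$, with $H$ self-adjoint on that support. Diagonal unitaries fix $\rho$ and $\tau$, so $H$ is diagonal, with entries $h_i$. Let $\ell(t)$ be $h_1-h_2$ in the case $\rho=q_t$.

For general $\rho$, put $t=r_i/r_j$. Transposing the basis vectors $(i,2)$ and $(j,1)$ fixes both $\rho\otimes q_t$ and $\tau\otimes q_1$. By (6),
$$h_i-h_j=\ell(r_i/r_j).$$
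Eigenvalues proportional to $(st,t,1)$ now give $\ell(st)=\ell(s)+\ell(t)$. By (5), $L_{q_t,q_1}(q_t-q_1)\ge0$, so $\ell(t)\ge0$ for $t>1$. Thus $\ell$ is monotone, and $\ell=c\log$ with $c\ge0$.

Consequently $L_{\rho,\sigma}(y)=c\,y(\log D_\rho-\log D_\sigma)$ whenever $y(1)=0$. The divergence $cS$ gives the same expression, so (7) yields $F=cS$. ∎

## 4. Automatic continuity

**Proposition 4.** *There are $r,K>0$, independent of the algebra, with these properties.*

*(a) If $\rho,\sigma$ are states with $\|\rho-\sigma\|_{\infty,\sigma}\le r$, then $F(\rho\|\sigma)\le K\|\rho-\sigma\|_{2,\sigma}^2$.*

*(b) If $\rho\in[\sigma]$, $\sigma\le C\rho$, $y\in V_\sigma$ and $y(1)=0$, then*
$$|L_{\rho,\sigma}(y)|\le2KC\,\|\rho-\sigma\|_{2,\sigma}\,\|y\|_{2,\sigma}.$$

*Proof.* We first find $\delta\in(0,\frac12]$ such that
$$\|\rho-\sigma\|_{\infty,\sigma}\le\delta\quad\Longrightarrow\quad F(\rho\|\sigma)\le1. \tag{8}$$
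If there is none, choose pairs on algebras $M_n$ with $\|\rho_n-\sigma_n\|_{\infty,\sigma_n}\le2^{-n}$ and $F(\rho_n\|\sigma_n)>1$. Put each $M_n$ in standard form, and take the infinite tensor product along vectors representing the $\sigma_n$. It carries the state $\sigma=\otimes\sigma_n$.

The states $\rho_1\otimes\dots\otimes\rho_n\otimes\sigma_{n+1}\otimes\cdots$ are norm Cauchy. They lie between $\prod_k(1-2^{-k})\,\sigma$ and $\prod_k(1+2^{-k})\,\sigma$. So their limit $\rho=\otimes\rho_n$ is comparable with $\sigma$. Splitting off $n$ factors gives $F(\rho\|\sigma)\ge n$ for every $n$, a contradiction.

(a) Put $r=\delta/2$ and assume $\rho\ne\sigma$. We construct a state on many copies that is within $\delta$ of $\sigma^{\otimes n}$ and has every marginal exactly $\rho$.

Write $(\rho-\sigma)(x)=\langle b\xi,x\xi\rangle$, so that $\|b\|\le r$ and $\langle\xi,b\xi\rangle=0$. Set
$$u=(1-b^2/r^2)^{1/2}+ib/r,\qquad \varepsilon=\|b\xi\|^2/r^2,\qquad n=\lceil1/(2\varepsilon)\rceil.$$
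Then $u$ is a unitary in the commutant, and $m=\langle\xi,u\xi\rangle$ is real with $m\ge1-\varepsilon\ge0$. Hence $m^{n-1}\ge1-(n-1)\varepsilon\ge\frac12$, where $m^0=1$. Define
$$B=\frac r{m^{n-1}}\operatorname{Im}(u^{\otimes n}),\qquad \Omega(X)=\langle(1+B)\xi^{\otimes n},X\xi^{\otimes n}\rangle.$$
Since $\|B\|\le\delta$ and $m^n$ is real, $\Omega$ is a state with $\|\Omega-\sigma^{\otimes n}\|_{\infty,\sigma^{\otimes n}}\le\delta$. Expanding $u=\operatorname{Re}u+i\operatorname{Im}u$ shows that $\Omega$ lies in the algebraic tensor power of $V_\sigma$.

Both $u$ and $u^*$ have expectation $m$. So each marginal of $\Omega$ is
$$x\mapsto\sigma(x)+r\langle(\operatorname{Im}u)\xi,x\xi\rangle=\rho(x).$$
By (8), nonnegativity of $F$, and (6),
$$1\ge F(\Omega\|\sigma^{\otimes n})\ge L_{\rho^{\otimes n},\sigma^{\otimes n}}(\Omega)=nF(\rho\|\sigma).$$
Thus $F(\rho\|\sigma)\le2\varepsilon$, which is (a) with $K=2/r^2$.

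(b) Put $x=\rho-\sigma$. We may assume $x,y\neq0$ and rescale $y$ so that $\|y\|_{2,\sigma}=\|x\|_{2,\sigma}$. Let $\omega_j=\sigma+jx/n$ for $0\le j\le n$; then $\sigma\le C\omega_j$. For large $n$, the definition of $L$, part (a) and (1) give
$$\begin{aligned}L_{\omega_{j+1},\omega_j}(y/n)&=F(\omega_j+y/n\|\omega_j)-F(\omega_j+y/n\|\omega_{j+1})+F(\omega_j\|\omega_{j+1})\\&\le2KC\,\|x\|_{2,\sigma}\|y\|_{2,\sigma}/n^2.\end{aligned}$$
Sum over $0\le j<n$ using (5), and multiply by $n$. Then apply the result to $-y$ as well. ∎

## 5. Reduction to the centre

With the constants of Lemma 3, put
$$G=F-c(S-S_Z)-c'S_Z,\qquad \Lambda_{\rho,\sigma}=G(\cdot\|\sigma)-G(\cdot\|\rho).$$
Then $G$ is a difference of two divergences satisfying (ii). So it is invariant, (5)–(7) hold for $G$ and $\Lambda$, and the bounds of Proposition 4 hold for $|G|$ and $|\Lambda|$ with new constants. Also $G=0$ on $\mathbb M_2$ and on $\mathbb C^2$. We must show that $G=0$ everywhere.

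**Proposition 5.** *If $\rho\in[\sigma]$ and $y\in V_\sigma$ vanishes on the centre $Z$ of $M$, then $\Lambda_{\rho,\sigma}(y)=0$.*

*Proof.* We may assume that $\sigma$ is faithful. Indeed, let $e=s(\sigma)$. All functionals below are supported in $e$ or $e\otimes1$, and their norms are unchanged by compression. We use invariance only under unitaries, which extend from these corners. Finally, $Z(eMe)=Ze$.

For a faithful state $\theta$ on an algebra $N$, with GNS vector $\zeta$, let
$$\mathcal A_\theta=\{v\in N:\ v\zeta,\ v^*\zeta\in N'\zeta\}.$$
We have $v\zeta\in N'\zeta$ exactly when $\theta(v^*\cdot v)\le C\theta$ for some $C$. So $\mathcal A_\theta$ depends only on $[\theta]$. It contains the entire analytic elements of the modular group. If $v^*\zeta=R\zeta$ with $R\in N'$, then Tomita's theory shows that $v\zeta$ is in the domain of the modular operator $\Delta_\theta$, and $\Delta_\theta v\zeta=R^*\zeta$. Write
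$$(\partial_wy)(x)=i\,y(xw-wx).$$

**Step 1. For self-adjoint $w\in\mathcal A_\theta$ and $\omega\in[\theta]$,**
$$|\Lambda_{\omega,\theta}(\partial_w\omega)|\le4K\,\|(\Delta_\theta-1)w\zeta\|\,\|\omega-\theta\|_{2,\theta}. \tag{9}$$

Let $\omega_t(x)=\omega(e^{-itw}xe^{itw})$, and define $\theta_t$ likewise. Write $w\zeta=R\zeta$ with $R\in N'$, so that $e^{itw}\zeta=e^{itR}\zeta$. If $b\in N'$ represents $\omega$, then $e^{-itR^*}be^{itR}$ represents $\omega_t$. Hence $\omega_t$ and $\theta_t$ are $\|\cdot\|_\infty$-smooth curves in $[\theta]$. Their velocities at $0$ are $\partial_w\omega$ and $\partial_w\theta$. Also $\partial_w\theta(x)=i\langle(R^*-R)\zeta,x\zeta\rangle$, so
$$\|\partial_w\theta\|_{2,\theta}=\|(\Delta_\theta-1)w\zeta\|.$$

Invariance gives $G(\omega\|\theta_t)=G(\omega_{-t}\|\theta)$. Subtract both sides from $G(\omega\|\theta)$ and use the definition of $\Lambda$:
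$$\Lambda_{\theta_t,\theta}(\omega-\theta)-G(\theta\|\theta_t)=\Lambda_{\omega,\theta}(\omega-\omega_{-t})-G(\omega_{-t}\|\omega).$$
Both $G$-terms are $O(t^2)$ by Proposition 4(a). Divide by $t$ and let $t\to0$. Proposition 4(b) gives continuity of $\Lambda_{\omega,\theta}$ on the right, and bounds the left side with $C=2$. This proves (9).

**Step 2. For $v\in\mathcal A_\sigma$ put $w(v)=v\otimes e_{12}+v^*\otimes e_{21}\in M\otimes\mathbb M_2$. Then for every $\omega\in[\sigma\otimes q_1]$,**
$$\varphi(v):=\Lambda_{\omega,\sigma\otimes q_1}(\partial_{w(v)}\omega)=0. \tag{10}$$

Fix $\omega$. The map $\varphi$ is real-linear. Since $G=0$ on $\mathbb M_2$, (6) gives $\Lambda_{\sigma\otimes q_\lambda,\sigma\otimes q_1}=0$. So, by (5), we may replace $q_1$ by any $q_\lambda$ in the definition of $\varphi$.

Let $\xi,\Delta,J,\gamma_t$ be the GNS vector, modular operator, modular conjugation and modular group of $\sigma$. The modular operator of $q_\lambda$ multiplies $e_{12}$ by $\lambda$ and $e_{21}$ by $\lambda^{-1}$. Applying (9) to $\theta=\sigma\otimes q_\lambda$ gives
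$$|\varphi(v)|\le K_\lambda\big(\|(\lambda\Delta-1)v\xi\|+\|(\lambda^{-1}\Delta-1)v^*\xi\|\big)\qquad\text{for every }\lambda>0. \tag{11}$$
By (1), $K_\lambda$ is locally bounded in $\lambda$. We now cut $v$ into narrow frequency bands and choose $\lambda$ separately for each.

For real $f\in C_c^\infty(\mathbb R)$, write $f(s)=\int g(t)e^{its}dt$ and put $v_f=\int g(t)\gamma_t(v)\,dt$. Since $\Delta^{it}M'\Delta^{-it}=M'$, we have $v_f\in\mathcal A_\sigma$. Moreover
$$v_f\xi=f(\log\Delta)v\xi,\qquad v_f^*\xi=f(-\log\Delta)v^*\xi.$$
Take a smooth partition of unity $(\chi_j)_{j\in\mathbb Z}$ with $\chi_j$ supported in $[\frac{j-1}n,\frac{j+1}n]$, and put $f_j=f\chi_j$. Only $O(n)$ of the $f_j$ are nonzero, and $\sum f_j^2\le f^2$. Apply (11) to $v_{f_j}$ with $\lambda=e^{-j/n}$. These values of $\lambda$ stay in a compact subset of $(0,\infty)$ depending only on $f$. On the support of $f_j$ we have $|e^{\pm(s-j/n)}-1|\le2/n$. By Cauchy–Schwarz,
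$$|\varphi(v_f)|\le\frac{\mathrm{const}}n\sum_j\big(\|f_j(\log\Delta)v\xi\|+\|f_j(-\log\Delta)v^*\xi\|\big)=O(n^{-1/2}).$$
Hence $\varphi(v_f)=0$.

Now let $f\to1$ pointwise, with $0\le f\le1$. Both $v\xi$ and $v^*\xi$ lie in the domain of $\Delta$. So (11) with $\lambda=1$ gives $\varphi(v)=\varphi(v-v_f)\to0$. This proves (10).

**Step 3. For self-adjoint $v\in\mathcal A_\sigma$ and every $y\in V_\sigma$,**
$$\Lambda_{\rho,\sigma}(\partial_vy)=0. \tag{12}$$

Since $\mathcal A_\rho=\mathcal A_\sigma$, Step 2 also applies with $\rho$ in place of $\sigma$. Subtracting the two identities gives $\Lambda_{\rho\otimes q_1,\sigma\otimes q_1}(\partial_{w(v)}\omega)=0$. Here $w(v)=v\otimes X$ with $X=e_{12}+e_{21}$. Rescale so that $\|y\|_{\infty,\sigma}<1$, and take
$$\omega=\sigma\otimes q_1+y\otimes q_1(X\,\cdot)\in[\sigma\otimes q_1].$$
Since $q_1(X)=0$ and $X^2=1$, the first marginal of $\partial_{v\otimes X}\omega$ is $\partial_vy$. Now (6) gives (12).

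**Step 4. Conclusion.** For $a\in M$ put $y_a(x)=\langle Ja\xi,x\xi\rangle$. The map $a\mapsto y_a$ is a linear bijection from $M$ onto the complexification of $V_\sigma$. It sends self-adjoint $a$ to $V_\sigma$, with $\|y_a\|_{2,\sigma}=\|a\xi\|$. For central $z$ we have $y_a(z)=\sigma(za)$.

Extend $\Lambda_{\rho,\sigma}$ complex-linearly, and put $T(a)=\Lambda_{\rho,\sigma}(y_a)$. Proposition 4(b), applied after subtracting $\sigma(a)1$ from $a$, gives $|T(a)|\le\mathrm{const}\,(\|a\xi\|+\|a^*\xi\|)$. So $T$ is a normal hermitian functional.

For entire analytic $v$, the identity $v^*\xi=J\gamma_{-i/2}(v)\xi$ gives
$$y_a(xv)=y_{\gamma_{i/2}(v)a}(x),\qquad y_a(vx)=y_{a\gamma_{-i/2}(v)}(x).$$
Thus (12), extended complex-linearly, is the KMS condition
$$T(\gamma_{i/2}(v)\,a)=T(a\,\gamma_{-i/2}(v)). \tag{13}$$
Taking $x=z$ central in the preceding display shows that $\sigma(z\,\cdot)$ also satisfies (13).

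Choose self-adjoint $z_k\in Z$ converging in $L^1(Z,\sigma)$ to the density of $T|_Z$. The norm limit $T'=T-\lim_k\sigma(z_k\,\cdot)$ is normal and hermitian, satisfies (13), and vanishes on $Z$. We show that $T'=0$.

By (13) with $a=1$, the entire function $s\mapsto T'(\gamma_s(v))$ has period $i$. It is bounded on horizontal strips, hence constant. So $T'$ is $\gamma$-invariant, and so is the support $p$ of its positive part.

Let $v\in pM(1-p)$ be entire analytic, and put $u=\gamma_{i/2}(v)\in pM(1-p)$. Taking $a=u^*$ in (13) gives
$$T'(uu^*)=T'(\gamma_{-i/2}(v^*v))=T'(v^*v)\le0.$$
But $T'$ is positive and faithful on $pMp$. Hence $u=0$, and so $v=0$. Such $v$ are weakly dense in $pM(1-p)$, so $p$ is central. Then $T'(p)=T'(1-p)=0$, which forces $T'=0$.

Therefore $\Lambda_{\rho,\sigma}(y_a)=\lim_k\sigma(z_ka)=\lim_ky_a(z_k)$. This is zero when $y_a$ vanishes on $Z$. ∎

## 6. End of the proof of Theorem A

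We first show that
$$G(\beta\|\sigma)=0\quad\text{for every state }\beta=\sigma(h\,\cdot)\text{ with }h\in Z\text{ positive and invertible}. \tag{14}$$

Suppose $h=\sum h_kz_k$ has finite spectrum, with spectral projections $z_k$. For indices with $\sigma(z_k)>0$, put $\sigma_k=\sigma(z_k\,\cdot)/\sigma(z_k)$. Fix two such indices $j,k$, and let $\delta_1,\delta_2$ denote the two points of $\mathbb C^2$.

Let $\alpha$ be the automorphism of $M\otimes M\otimes\mathbb C^2$ that exchanges the direct summands
$$Mz_j\otimes Mz_k\otimes\delta_2\qquad\text{and}\qquad Mz_k\otimes Mz_j\otimes\delta_1$$
by the tensor flip, and is the identity elsewhere. It fixes $\sigma\otimes\sigma\otimes q_1$. For $t=h_j/h_k$ it also fixes $\beta\otimes\sigma\otimes q_t$. It exchanges $\sigma_j\otimes\sigma_k\otimes\delta_2$ and $\sigma_k\otimes\sigma_j\otimes\delta_1$. Since $G=0$ on $\mathbb C^2$, invariance and (6) give
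$$\Lambda_{\beta,\sigma}(\sigma_j)=\Lambda_{\beta,\sigma}(\sigma_k).$$
The same holds with $\beta$ replaced by any point of the segment from $\sigma$ to $\beta$. As $\beta-\sigma$ is a combination of the $\sigma_k$ with coefficients summing to zero, (7) gives $G(\beta\|\sigma)=0$.

A general $h$ is a norm limit of normalized $h_n$ with finite spectrum. For the corresponding states, Proposition 4 gives
$$G(\beta_n\|\sigma)-G(\beta\|\sigma)=\Lambda_{\beta,\sigma}(\beta_n-\beta)+G(\beta_n\|\beta)\to0.$$
This proves (14).

Now let $\rho\in[\sigma]$ be arbitrary. By the Radon–Nikodym theorem there is a $\beta$ as in (14) with $\beta|_Z=\rho|_Z$. Proposition 5 gives $\Lambda_{\beta,\sigma}(\rho-\beta)=0$. Together with (7), it also gives $G(\rho\|\beta)=0$. Hence
$$G(\rho\|\sigma)=G(\rho\|\beta)+\Lambda_{\beta,\sigma}(\rho-\beta)+G(\beta\|\sigma)=0.\qquad∎$$

*Proof of the Supplement.* For the classes $\mathbb C^n$ and $\mathbb M_n$, Lemmas 1–3 suffice. For matrices, replace $\mathbb C^n$ by $\mathbb M_n$ in Lemma 1, take $q$ diagonal, and implement $\Theta$ by a controlled permutation unitary.

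The other three classes are closed under countable tensor products, so Proposition 4 holds in each. For commutative algebras Proposition 5 is vacuous, so $\mathbb M_2$ is not needed. For factors (14) is vacuous, so under (ii) no $\mathbb C^n$ is needed. All the constructions preserve separability of preduals and faithfulness of the states at which $F$ is evaluated. ∎

*Proof of the Corollary.* By uniqueness of the injective III$_1$ factor [Haa], $N\otimes\mathcal R\cong\mathcal R$ for every injective factor $N$ with separable predual. Fix a faithful state $\psi$ on $\mathcal R$, and define $F_N(\rho\|\sigma)=F(\rho\otimes\psi\|\sigma\otimes\psi)$. Automorphism invariance makes this well defined and invariant. Extra copies of $\psi$ do not change its value, so it is additive and extends $F$. It inherits (M). Now apply the Supplement. ∎

## 7. Arbitrary pairs of states

For states $\rho,\sigma$, write $\rho_t=(1-t)\sigma+t\rho$. The states $\rho_t$ with $0<t<1$ are mutually comparable.

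**Lemma 6.** *Let $F$ be a $[0,\infty]$-valued function of all pairs of states on one algebra. Suppose that $F=cS$ on comparable pairs, with $0\le c<\infty$, and that (M) holds for all states and rational weights. Then $F\ge cS$, with equality if $F$ is separately lower semicontinuous.*

*Proof.* For $0<t<1$ we have $S(\rho\|\rho_t)\le-\log t$. So
$$g(t)=F(\rho\|\rho_t)-cS(\rho\|\rho_t)$$
is well defined and at least $c\log t$. Take rationals $0<u<s<t<1$ and put $p=(t-u)/(1-u)$, so that $\rho_t=p\rho+(1-p)\rho_u$. Apply (M) to this mixture with $\beta=\rho_s$, and subtract identity (2) for $cS$, whose terms are finite. This gives
$$g(s)\ge g(t)-\frac cp\,S(\rho_t\|\rho_s).$$
By Proposition 4(a) for $S$, the last entropy is $O((t-s)^2)$, uniformly on compact subintervals of $(0,1)$. Keep $u$ fixed and divide $[s,t]$ into $n$ equal steps. The total error is $O(1/n)$, so $g(s)\ge g(t)$. Letting $t\to1$ gives $g(s)\ge0$.

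Next apply (M) to $\rho_s=s\rho+(1-s)\sigma$ with $\beta=\sigma$. It gives
$$F(\rho\|\sigma)\ge F(\rho\|\rho_s)\ge cS(\rho\|\rho_s).$$
Let $s\to0$ and use lower semicontinuity of $S$ to obtain $F\ge cS$.

For $0<s<t<1$, joint convexity of $S$ gives $F(\rho_t\|\rho_s)=cS(\rho_t\|\rho_s)\le cS(\rho\|\sigma)$. If $F$ is separately lower semicontinuous, let $t\to1$ and then $s\to0$. ∎

*Proof of Theorem B.* Parts 1 and 2, and the statement on factors, follow from Theorem A and Lemmas 1 and 6.

For part 3, there is $\delta>0$ such that $S\le\delta$ implies $F\le1$. Otherwise take pairs with $S(\rho_n\|\sigma_n)\le4^{-n}$ and $F(\rho_n\|\sigma_n)>1$. Then $\sum\|\rho_n-\sigma_n\|<\infty$, so the infinite product states exist as in the proof of (8). They have finite $S$ by lower semicontinuity and infinite $F$ by additivity, a contradiction. Taking $\lfloor\delta/S\rfloor$ tensor copies now gives $F\le2S/\delta$ whenever $0<S\le\delta$.

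On pairs of finite entropy put $G=F-cS\ge0$. For rational $s\in(0,1)$, (2) gives
$$sG(\rho\|\sigma)=G(\rho_s\|\sigma)+sG(\rho\|\rho_s)+(1-s)G(\sigma\|\rho_s), \tag{15}$$
and the same identity holds for $S$.

If $\rho\le C\sigma$, the first and third pairs on the right are comparable. So $G(\rho\|\sigma)=G(\rho\|\rho_s)$. This tends to $0$ as $s\to1$, because $S(\rho\|\rho_s)\le-\log s$. Thus $G$ vanishes whenever its first argument is dominated by a multiple of its second.

For a general pair of finite entropy, the last two terms of (15) therefore vanish. For small $s$,
$$G(\rho\|\sigma)=\frac{G(\rho_s\|\sigma)}s\le\frac2\delta\cdot\frac{S(\rho_s\|\sigma)}s\le\frac2\delta\big(S(\rho\|\sigma)-S(\rho\|\rho_s)\big).$$
The right side tends to $0$ as $s\to0$, by lower semicontinuity of $S$. ∎

## 8. The functorial theorem

Form the category whose objects are pairs $(M,\rho)$ and whose morphisms $(M,\rho)\to(N,\rho\iota)$ are the pairs $(\iota,E)$ appearing in (CE). A morphism is *optimal* if $\rho\iota E=\rho$. For the algebras $\mathbb C^n$ this is the category FinStat of [BF]. For finite-dimensional C\*-algebras it is the opposite of NCFinStat [Pa].

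Let $\Phi$ be a functor to the additive monoid $[0,\infty]$ that vanishes on optimal morphisms. A morphism from $(M,\rho)$ to $\mathbb C$ is a state $\sigma$ on $M$; call its value $F(\rho\|\sigma)$. Functoriality gives
$$F(\rho\|\omega E)=\Phi(\iota,E)+F(\rho\iota\|\omega).$$
Taking $\omega=\rho\iota$ shows that $\Phi(\iota,E)=F(\rho\|\rho\iota E)$, so $F$ satisfies (CE). Conversely, this formula turns any solution of (CE) vanishing on the diagonal into such a functor. Thus Theorem C says that *every lower semicontinuous functor vanishing on optimal morphisms is a multiple of relative entropy.*

We need Haagerup's reduction theorem [HJX, Theorem 2.1 and its construction]:

> Let $\sigma$ be a faithful normal state on $M$. There are a von Neumann algebra $P\supset M$, a faithful normal conditional expectation $E_0:P\to M$, and increasing subalgebras $P_n\subset P$ with weakly dense union, with these properties. Each $P_n$ is the range of a normal conditional expectation $E_n$ preserving $\sigma E_0$. The restriction of $\sigma E_0$ to $P_n$ is comparable with a faithful normal tracial state.

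The last property holds because $P_n$ is the centralizer of $\sigma E_0(e^{-a_n}\,\cdot)$, where $a_n$ is a bounded self-adjoint element of the centralizer of $\sigma E_0$.

*Proof of Theorem C.* Section 1 shows that $cS$ has the stated properties. Conversely, let $F$ have them. Then (CE) gives
$$F(\rho E\|\sigma E)=F(\rho\|\sigma), \tag{16}$$
so $F$ is invariant. It also shows that restriction to the range of a $\sigma$-preserving conditional expectation does not increase $F(\rho\|\sigma)$. Since (CE) includes (i), Lemma 1 applies.

**Step 1. Reduction to tracial pairs.** Call a pair *tracial* if both states are comparable with one faithful tracial state. We claim that for each comparable pair $(\rho,\sigma)$ there are tracial pairs $(\rho_n,\sigma_n)$ in the same class of algebras, independent of $F$, with
$$F(\rho_n\|\sigma_n)\le F(\rho\|\sigma),\qquad F(\rho_n\|\sigma_n)\to F(\rho\|\sigma), \tag{17}$$
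and with $\rho_n\ne\sigma_n$ for large $n$ if $\rho\ne\sigma$.

First, compression to the common support $e$ preserves $F$. For $e\neq1$, apply (16) to the three inclusions
$$M\ \supset\ eMe\oplus\mathbb C\ \subset\ eMe\oplus eMe\ \supset\ eMe.$$
The first two expectations keep the corner $eMe$ and apply a state on the complementary corner. The last inclusion is diagonal, with the first projection as expectation. In finite dimensions the compressed pair is already tracial.

In general, apply Haagerup's theorem to the compressed pair, and restrict $\hat\rho=\rho E_0$ and $\hat\sigma=\sigma E_0$ to $P_n$. Write $\hat\rho(x)=\langle b\xi,x\xi\rangle$ in the GNS space of $\hat\sigma$. Then $\hat\rho E_n(x)=\langle e_nb\xi,x\xi\rangle$, where the projections $e_n$ onto $\overline{P_n\xi}$ increase to $1$. So $\hat\rho E_n\to\hat\rho$ in norm. We have
$$F(\hat\rho E_n\|\hat\sigma)=F(\rho_n\|\sigma_n)\le F(\hat\rho\|\hat\sigma)=F(\rho\|\sigma),$$
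and lower semicontinuity proves the claim.

**Step 2. A finite binary value.** If $F$ is infinite off the diagonal, take $c=\infty$. Otherwise $F(\rho\|\sigma)<\infty$ for some $\rho\ne\sigma$. With $\mu=(\rho+\sigma)/2$, (2) gives
$$F(\rho\|\sigma)=2F(\mu\|\sigma)+F(\rho\|\mu)+F(\sigma\|\mu). \tag{18}$$
Using this twice shows that $F$ is finite on the comparable pair $((\rho+\mu)/2,\mu)$. Step 1 then gives a tracial pair of distinct states with finite $F$. One more use of (18) gives a tracial pair $\alpha\ne\beta$ with $F(\alpha\|\beta)$ and $F(\beta\|\alpha)$ both finite.

Let $h,k$ be their densities with respect to the trace $\tau$. Since $(\alpha-\beta)(h-k)=\tau((h-k)^2)>0$, we may assume by symmetry that $\alpha(k)\ne\beta(k)$. Then $\alpha$ and $\beta$ differ on some spectral projection $f$ of $k$. The span of $f$ and $1-f$ has a $\beta$-preserving expectation. Restricting to it gives distinct faithful binary distributions with finite $F$.

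**Step 3. Commutative algebras.** Take tensor powers of this binary pair and restrict to a typical event for its first member. By the law of large numbers, $F(p\|q)$ is finite for some $p=(u,1-u)$ and $q=(v,1-v)$ with $u$ arbitrarily near $1$ and $v$ arbitrarily near $0$.

Let $\rho,\sigma$ be faithful comparable states on a commutative algebra $A$ in the class. For suitable such $u,v$, the functionals
$$\kappa_1=\rho+\frac{1-u}{u-v}(\rho-\sigma),\qquad \kappa_2=\sigma-\frac v{u-v}(\rho-\sigma)$$
are states, with $\rho=\sum p_i\kappa_i$ and $\sigma=\sum q_i\kappa_i$. By (16), the pair $(\oplus\,p_i\kappa_i,\oplus\,q_i\kappa_i)$ on $A\oplus A$ has value $F(p\|q)$. The expectation
$$(x_1,x_2)\mapsto\sum_iq_i\frac{d\kappa_i}{d\sigma}x_i$$
onto the diagonal preserves the second state. Hence $F(\rho\|\sigma)\le F(p\|q)<\infty$. By the Supplement, $F=cS$ on all faithful comparable commutative pairs, for one $c<\infty$.

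**Step 4. All pairs.** Let $(\rho,\sigma)$ be tracial, with trace $\tau$. Following an idea of Petz [Pe], we compare with $\tau$. Let $A$ and $B$ be the commutative algebras generated by the densities of $\sigma$ and $\rho$, respectively. Let $E$ be the $\tau$-preserving expectation onto $A$. Three applications of (CE) give
$$\begin{aligned}F(\rho\|\tau)&=F(\rho|_B\,\|\,\tau|_B),\\ F(\rho\|\tau)&=F(\rho|_A\,\|\,\tau|_A)+F(\rho\|\rho E),\\ F(\rho\|\sigma)&=F(\rho|_A\,\|\,\sigma|_A)+F(\rho\|\rho E).\end{aligned}$$
By Step 3, the commutative terms are finite and agree with $cS$. They determine $F(\rho\|\sigma)$, and $cS$ satisfies the same equations. So $F=cS$ on tracial pairs.

By (17), applied to both $F$ and $S$, equality holds on all comparable pairs. By Lemmas 1 and 6, it holds on all pairs. ∎
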